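\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\one}{\mathbf{1}}

\title[Fibred coarse embeddings and the Cayley boundary]
{Fibred coarse embeddings and the Cayley boundary: \\ A short proof of the Mimura--Sako theorem}
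\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short proof of a theorem of Mimura and Sako. It relates fibred coarse embeddings of a disjoint union of Cayley graphs of amenable groups to isometric actions of the limits of these groups. A single construction treats finite and amenable groups, and linear and non-linear targets, with no loss in the control functions. It also proves more than the original statement: no hypothesis on the target space is needed, and each limit group acts on a whole metric ultraproduct rather than on a convex subset of it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section=Introduction}

This note compares two ways of mapping a sequence of groups into a metric space: \textit{fibred coarse embeddings} of their Cayley graphs, a notion due to Chen--Wang--Yu \cite{ChenWangYu}, and \textit{equivariant coarse embeddings} of their limits. Let $(\bG_m)_{m\in\N}$ be a sequence in the compact space $\mathcal{G}(k)$ of $k$-marked groups. The two sides of the comparison are the following.
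\begin{itemize}
\item The \textit{disjoint union} $\bigsqcup_m\Cay(\bG_m)$, in which each group carries its word metric and different groups are infinitely far apart.
\item The \textit{Cayley boundary} $\partial_{\Cay}(\bG_m)_m$, which is the set of limits in $\mathcal{G}(k)$ of subsequences of $(\bG_m)_m$.
\end{itemize}

Mimura and Sako \cite[Theorem~A]{MimuraSako} related the two for general classes of target spaces. For Hilbert spaces their result reads as follows; the terms are defined in Section~\ref{section=Preliminaries}.

\begin{theorem}[Mimura--Sako; see Theorem~\ref{mtheorem=Main} for the general statement]\label{theorem=Hilbert}
Suppose that every $\bG_m$ is amenable. Then $\bigsqcup_m\Cay(\bG_m)$ has a fibred coarse embedding into a Hilbert space exactly when the groups in $\partial_{\Cay}(\bG_m)_m$ have equivariant coarse embeddings into Hilbert spaces with a common control pair.
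\end{theorem}

Earlier results concern quotients of one fixed group. Box spaces of residually finite groups were treated by Chen--Wang--Wang \cite{ChenWangWang} for Hilbert spaces and by Arnt \cite{Arnt} for $L_q$-spaces. Amenable quotients were treated by Orzechowski \cite{Orzechowski} for Hilbert spaces and by Li--Wang \cite{LiWang} for uniformly convex Banach spaces. For approaches to the Hilbert space case through groupoids, see \cite{FinnSell} and \cite{AlekseevFinnSell}.

The only proof of the general theorem that we know is the original one \cite[Sections~5--7]{MimuraSako}. For finite groups it takes a limit of locally defined actions. For amenable groups it constructs approximate local actions, estimates their errors, takes a limit, and then finds a convex subset on which the group law holds. The last step uses either uniqueness of geodesics or a linear structure. Our proof differs in three respects.
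\begin{enumerate}[$(a)$]
\item The limit group acts \textit{exactly}, by a one-line formula, on the maps at bounded distance from the given section. No approximate action is constructed, and there are no error terms to track.
\item The space of these maps is, up to completion, a \textit{direct factor} of the ultraproduct, so the action extends. This is proved by truncation and uses nothing about the target. Hence there is no division into cases, and the geometric hypotheses disappear.
\item In the converse direction, each $\bG_m$ is compared with a \textit{nearest point} of the Cayley boundary. This replaces the finite covers of the boundary and the auxiliary disjoint union used in \cite{MimuraSako}.
\end{enumerate}
The proof relies on three textbook facts: F{\o}lner's criterion, the compactness of $\mathcal{G}(k)$, and the completeness of metric ultraproducts. It uses no result of \cite{MimuraSako}.

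\medskip
\noindent\textbf{Notation and Conventions:} We put $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Isometries are surjective, and classes of metric spaces are considered up to isometry. As in \cite{MimuraSako}, word metrics are right-invariant and groups act on metric spaces from the right. A \textit{control pair} is a pair $(\rho,\omega)$ of non-decreasing functions $[0,\infty)\to[0,\infty)$ that tend to infinity. Numbered references to \cite{MimuraSako} follow the arXiv version.

\section{Precise statements of the results and the plan of this note}\label{section=Precise}

For a class $\cM$ of metric spaces, $\CP^{\mathrm{fib}}_{\cM}$ and $\CP^{\sharp}_{\cM}$ denote the sets of control pairs of fibred and of equivariant coarse embeddings into members of $\cM$; see Definitions~\ref{definition=Fibred} and \ref{definition=Equivariant}. The classes $\cF_q(\cM)$ and $\ell_q(\cM)$ are recalled in Subsection~\ref{subsection=Classes}.

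\begin{mthm}[Main Theorem]\label{mtheorem=Main}
Let $\cM$ be any non-empty class of metric spaces and let $q\in[1,\infty)$. For a sequence $(\bG_m)_{m\in\N}$ in $\mathcal{G}(k)$, put $X=\bigsqcup_m\Cay(\bG_m)$ and $K=\partial_{\Cay}(\bG_m)_m$.
\begin{enumerate}[$(i)$]
\item If every $\bG_m$ is amenable, then
\[
\CP^{\mathrm{fib}}_{\cM}(X)\subseteq\bigcap_{\bG\in K}\CP^{\sharp}_{\cF_q(\cM)}(\bG).
\]
In particular, if $X$ has a fibred coarse embedding into $\cM$, then $K$ is uniformly a-$\cF_q(\cM)$-menable.
\item With no assumption on the groups,
\[
\bigcap_{\bG\in K}\CP^{\sharp}_{\cM}(\bG)\subseteq\CP^{\mathrm{fib}}_{\ell_q(\cM)}(X).
\]
In particular, if $K$ is uniformly a-$\cM$-menable, then $X$ has a fibred coarse embedding into $\ell_q(\cM)$. When $(\bG_m)_m$ converges, both assertions hold with $\cM$ in place of $\ell_q(\cM)$.
\end{enumerate}
\end{mthm}

This contains all of \cite[Theorem~A]{MimuraSako}. Item $(ii)$ is the same as there, and item $(i).(1)$ there is our $(i)$ for finite groups. Item $(i).(2)$ there concerns amenable groups. It assumes either a condition on uniqueness of geodesics, with $q>1$, or that $\cM$ consists of Banach spaces. Its conclusion is our $(i)$ with $\cF_q(\cM)$ replaced by the class $\mathcal{FS}_q(\cM)$ of non-empty closed geodesically convex subsets (respectively, closed affine subspaces) of members of $\cF_q(\cM)$. Since $\cF_q(\cM)\subseteq\mathcal{FS}_q(\cM)$, it follows from $(i)$.

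\begin{mcor}\label{mcorollary=Equality}
In the setting of Theorem~$\ref{mtheorem=Main}$, suppose that every $\bG_m$ is amenable and that $\cM$ contains $\cF_q(\cM)$ and $\ell_q(\cM)$. Then
\[
\CP^{\mathrm{fib}}_{\cM}(X)=\bigcap_{\bG\in K}\CP^{\sharp}_{\cM}(\bG).
\]
\end{mcor}

The corollary is the conjunction of $(i)$ and $(ii)$. Theorem~\ref{theorem=Hilbert} is the case of Hilbert spaces with $q=2$. Note that $\cM$ need not be closed under passing to subspaces.

Several ingredients of the proof come from earlier work. Averaging an embedding over an amenable group is Gromov's trick; see \cite[Proposition~4.4]{deCornulierTesseraValette}, and \cite[Section~9]{NaorPeres} for Banach spaces. Shifts twisted by the transition maps of a fibred embedding appear in \cite{Arnt} and \cite{MimuraSako}. Invariant means are applied to fibred embeddings in \cite{Orzechowski} and, together with such shifts, in \cite{LiWang}. The formula used for $(ii)$ is that of \cite[Section~7]{MimuraSako}, which extends a construction of \cite{ChenWangWang}. The ingredient that we add is Lemma~\ref{lemma=Splitting}. It is a version for metric-space-valued maps of the subsequence splitting lemma of Kadec and Pe{\l}czy\'nski \cite{KadecPelczynski}; see Weis \cite{Weis} for the relation of that lemma to ultrapowers of Banach lattices.

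\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{section=Preliminaries} gives the definitions and restates fibred coarse embeddability without trivializations. Section~\ref{section=Splitting} proves the splitting lemma. Items $(i)$ and $(ii)$ of Theorem~\ref{mtheorem=Main} are proved in Sections~\ref{section=i} and \ref{section=ii}, respectively.

\section{Preliminaries}\label{section=Preliminaries}

\subsection{Marked groups and equivariant coarse embeddings}\label{subsection=Marked}

A \textit{$k$-marked group} $\bG$ is a group $G$ with an ordered $k$-tuple of generators. We write $|g|$ for the word length, and $\Cay(\bG)$ for $G$ with the metric $d(x,y)=|yx^{-1}|$. Two $k$-marked groups are \textit{$r$-close} if the same words of length at most $r$ represent the identity in both. Their distance is the infimum of $2^{-r}$ over such integers $r\geq0$. This makes the set $\mathcal{G}(k)$ of isomorphism classes of $k$-marked groups a compact metric space.

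Suppose that $\bG$ and $\bH$ are $3R$-close, where $R\geq 0$ is an integer. Evaluating each word of length at most $R$ in both groups gives a bijection $\beta$ from the $R$-ball about the identity of $G$ to that of $H$, and
\begin{equation}\label{eq=beta}
|\beta(g)|=|g|\quad\text{if }|g|\leq R,\qquad\quad
\beta(gh)=\beta(g)\beta(h)\quad\text{if }|g|,|h|,|gh|\leq R.
\end{equation}
Indeed, these assertions involve only relations of length at most $3R$.

\begin{definition}\label{definition=Equivariant}
A control pair $(\rho,\omega)$ belongs to $\CP^{\sharp}_{\cM}(\bG)$ if $G$ acts by isometries on some $M\in\cM$ with a point $o\in M$ such that
\begin{equation}\label{eq=Orbit}
\rho(|g|)\leq d_M(o,o\cdot g)\leq\omega(|g|)\qquad\text{for all }g\in G.
\end{equation}
A set $K\subseteq\mathcal{G}(k)$ is \textit{uniformly a-$\cM$-menable} if $\bigcap_{\bG\in K}\CP^{\sharp}_{\cM}(\bG)\neq\emptyset$.
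\end{definition}

Since $d_M(o\cdot g,o\cdot h)=d_M(o,o\cdot hg^{-1})$, condition \eqref{eq=Orbit} says that the orbit map is a coarse embedding with control pair $(\rho,\omega)$.

\subsection{Fibred coarse embeddings and transports}\label{subsection=Fibred}

The following is the notion called a fibred coarse embedding \textit{as a disjoint union} in \cite{MimuraSako}. There each point has its own fibre, isometric to $M$. We identify every fibre with $M$ once and for all.

\begin{definition}\label{definition=Fibred}
A \textit{$(\rho,\omega)$-fibred coarse embedding} of $X=\bigsqcup_m\Cay(\bG_m)$ into $M$ is a map $s\colon X\to M$ together with the following data. For each $R\geq0$ there is $m^{(R)}\in\N$, and for each $m\geq m^{(R)}$ and each non-empty $C\subseteq G_m$ of diameter at most $R$ there are isometries $t_{C,R}(x)$ of $M$, indexed by $x\in C$, such that:
\begin{enumerate}[$(1)$]
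\item $\rho(d(x,y))\leq d_M\bigl(t_{C,R}(x)s(x),\,t_{C,R}(y)s(y)\bigr)\leq\omega(d(x,y))$ for all $x,y\in C$;
\item for any two such sets $C$ and $C'$, the isometry $t_{C,R}(x)\,t_{C',R}(x)^{-1}$ is the same for all $x\in C\cap C'$.
\end{enumerate}
We write $\CP^{\mathrm{fib}}_{\cM}(X)$ for the set of control pairs for which such an embedding into some $M\in\cM$ exists.
\end{definition}

It is more convenient to record only how nearby fibres are identified. Fix $M$ and $(\rho,\omega)$. A \textit{transport of range $R$} on $\bG$ consists of a map $s\colon G\to M$ and isometries $P_{x,y}$ of $M$, defined for $x,y\in G$ with $d(x,y)\leq R$, such that
\begin{gather}
P_{x,y}P_{y,z}=P_{x,z}\quad\text{whenever all three are defined},\tag{T1}\label{T1}\\
\rho(d(x,y))\leq d_M\bigl(s(x),P_{x,y}s(y)\bigr)\leq\omega(d(x,y)).\tag{T2}\label{T2}
\end{gather}
By \eqref{T1}, $P_{x,x}$ is the identity. A transport restricts to any smaller range.

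\begin{lemma}\label{lemma=Transport}
The space $X$ has a $(\rho,\omega)$-fibred coarse embedding into $M$ if and only if there are integers $R_m\to\infty$ such that $\bG_m$ has a transport of range $R_m$ for all large $m$.
\end{lemma}

\begin{proof}
Given the embedding and a large $m$, let $R_m$ be the largest integer $R\leq m$ with $m^{(R)}\leq m$. Then $R_m\to\infty$. For $x,y\in G_m$ with $d(x,y)\leq R_m$, put
\[
P_{x,y}=t_{C,R_m}(x)^{-1}\,t_{C,R_m}(y),
\]
where $C$ is any set of diameter at most $R_m$ that contains $x$ and $y$. By $(2)$, the choice of $C$ does not matter. Taking $C=\{x,y,z\}$ gives \eqref{T1}, and $(1)$ gives \eqref{T2}.

Conversely, suppose that the transports are given, and define $s$ arbitrarily on the finitely many remaining components. Given $R$, choose $m^{(R)}$ so that the transport on $\bG_m$ is defined and has range at least $2R$ for all $m\geq m^{(R)}$. Pick a point $c$ in each set $C$ as in Definition~\ref{definition=Fibred}, and put $t_{C,R}(x)=P_{c,x}$. By \eqref{T1}, we have $P_{c,x}^{-1}P_{c,y}=P_{x,y}$ for $x,y\in C$, so \eqref{T2} gives $(1)$. If $c'$ is the point picked in $C'$ and $x\in C\cap C'$, then $d(c,c')\leq2R$. Hence $P_{c,x}P_{c',x}^{-1}=P_{c,c'}$, which gives $(2)$.
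\end{proof}

\subsection{The classes $\ell_q(\cM)$ and $\cF_q(\cM)$}\label{subsection=Classes}

Let $(M_m,o_m)$ be pointed metric spaces. Their \textit{$\ell_q$-product} is the set of sequences $(z_m)_m$ with $\sum_m d(z_m,o_m)^q<\infty$, with the metric $(\sum_m d(z_m,z'_m)^q)^{1/q}$. The class $\ell_q(\cM)$ consists of the $\ell_q$-products of finitely or countably many members of $\cM$.

Let $\cU$ be a non-principal ultrafilter on $\N$. The \textit{ultraproduct} $\lim_{\cU}(M_m,o_m)$ is the set of sequences $(z_m)_m$ with $\lim_{\cU}d(z_m,o_m)<\infty$, with the distance $\lim_{\cU}d(z_m,z'_m)$; sequences at distance zero are identified. Requiring $\sup_m d(z_m,o_m)<\infty$ gives the same space, since a sequence may be changed outside a set in $\cU$. Every such ultraproduct is complete \cite[Lemma~I.5.53]{BridsonHaefliger}.

For a non-empty finite set $F$, let $M^F_q$ be the set of maps $F\to M$ with the metric
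\[
(u,v)\mapsto\Bigl(\frac{1}{\#F}\sum_{x\in F}d_M(u(x),v(x))^q\Bigr)^{1/q}.
\]
The class $\cF_q(\cM)$ consists of the ultraproducts $\lim_{\cU}(M^{F_m}_q,o_m)$, where $M\in\cM$, $\#F_m\to\infty$, and $\cU$ and the base points are arbitrary.

\section{Key to the proof: A splitting of metric ultraproducts}\label{section=Splitting}

Fix a metric space $M$, an exponent $q\in[1,\infty)$ and a non-principal ultrafilter $\cU$ on $\N$. Let $Y=\bigsqcup_mY_m$ be a disjoint union of sets, let $F_m\subseteq Y_m$ be finite and non-empty, and let $s\colon Y\to M$ be a map. For $f\colon Y\to[0,\infty)$, put
\[
\E_m[f]=\frac{1}{\#F_m}\sum_{x\in F_m}f(x),\qquad \E[f]=\lim_{\cU}\E_m[f]\in[0,\infty].
\]
The functional $\E$ is additive and monotone. For $u,v\colon Y\to M$, put
\[
D(u,v)=\E\bigl[d_M(u,v)^q\bigr]^{1/q}.
\]
Let $L$ be the space of maps $u$ with $D(u,s)<\infty$, where maps at distance zero are identified. Restriction to the sets $F_m$ identifies $(L,D)$ with $\lim_{\cU}(M^{F_m}_q,s|_{F_m})$.

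Call a map $b\colon Y\to M$ \textit{bounded} if $\sup_{x\in Y}d_M(b(x),s(x))<\infty$. Let $B\subseteq L$ be the set of classes of bounded maps.

\begin{lemma}[Splitting lemma]\label{lemma=Splitting}
Every action of a group on $B$ by isometries extends to an action on $L$ by isometries.
\end{lemma}

\begin{proof}
Call $A\subseteq Y$ \textit{null} if $\E[\one_A]=0$. Call $u\colon Y\to M$ \textit{singular} if $D(u,s)<\infty$ and $u=s$ outside some null set $A$. Let $S\subseteq L$ be the set of classes of singular maps. For such $u$ and $A$, and for a bounded $b$, put
\[
b*u=\begin{cases}u&\text{on }A,\\ b&\text{on }Y\setminus A.\end{cases}
\]
Enlarging the null set $A$ changes this map by a bounded amount on a null set. Hence the class of $b*u$ in $L$ does not depend on $A$. For two pairs $(b,u)$ and $(b',u')$ we may therefore use the same $A$, and we obtain
\begin{align*}
D(b*u,b'*u')^q&=\E\bigl[\one_{Y\setminus A}\,d_M(b,b')^q\bigr]+\E\bigl[\one_A\,d_M(u,u')^q\bigr]\\
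&=D(b,b')^q+D(u,u')^q.
\end{align*}
Thus $*$ embeds the $\ell_q$-product $B\times S$ isometrically into $L$, and $b*s=b$. Let the group act on the image by $(b*u)\cdot g=(b\cdot g)*u$. Since $L$ is complete, it remains to show that the image is dense.

Let $z\colon Y\to M$ satisfy $D(z,s)<\infty$, and put $f=d_M(z,s)^q$. The finite numbers $\tau_n=\E[f\one_{\{f>n\}}]$ decrease to a limit $\tau\geq0$. Let $n_m$ be the largest $n\in[m]$ such that
\[
\E_m[f\one_{\{f>n\}}]\geq\tau-1/n,
\]
or $n_m=1$ if there is none. For each fixed $n$ this inequality holds for $\cU$-almost all $m$, so $\lim_{\cU}n_m=\infty$. Consequently, the set $A=\bigsqcup_m\{x\in Y_m:f(x)>n_m\}$ satisfies $\E[f\one_A]\geq\tau$. It is null, because $\E_m[\one_A]\leq\E_m[f]/n_m$.

Let $u$ be equal to $z$ on $A$ and to $s$ elsewhere. Let $b_n$ be equal to $z$ on $\{f\leq n\}$ and to $s$ elsewhere. Then $u$ is singular and $b_n$ is bounded. As $A\cap Y_m\subseteq\{f>n\}$ for $\cU$-almost all $m$,
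\[
D(z,b_n*u)^q=\E\bigl[f\one_{\{f>n\}\setminus A}\bigr]=\tau_n-\E[f\one_A]\leq\tau_n-\tau,
\]
and this tends to $0$ as $n\to\infty$.
\end{proof}

\section{From fibred coarse embeddings to actions of the limit groups}\label{section=i}

\begin{proof}[Proof of $(i)$ of Theorem~$\ref{mtheorem=Main}$]
Suppose that $X$ has a $(\rho,\omega)$-fibred coarse embedding into $M\in\cM$, and let $\bG\in K$. Apply Lemma~\ref{lemma=Transport}, pass to a subsequence converging to $\bG$, and reduce the ranges if necessary. We may then assume that every $\bG_m$ has a transport $(s,P)$ of range $R_m$ and is $3R_m$-close to $\bG$, where $R_m\to\infty$.

For $g\in G$, let $g_m\in G_m$ be the element corresponding to $g$ under the bijection of $R_m$-balls if $|g|\leq R_m$, and the identity otherwise. Then $|g_m|\leq\min\{|g|,R_m\}$ for every $m$. By \eqref{eq=beta}, for fixed $g,h\in G$,
\begin{equation}\label{eq=Eventually}
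|g_m|=|g|\quad\text{and}\quad(gh)_m=g_mh_m\qquad\text{for all large }m.
\end{equation}

\smallskip
\noindent\textit{The space.} By F{\o}lner's criterion, there is a non-empty finite set $\Phi_m\subseteq G_m$ with $\#(a\Phi_m\triangle\Phi_m)\leq\#\Phi_m/m$ for all $a\in G_m$ of length at most $R_m$. Put $Y_m=G_m\times[m]$ and $F_m=\Phi_m\times[m]$. The factor $[m]$ serves only to ensure that $\#F_m\to\infty$: the group $G_m$ multiplies the first coordinate on the left, and $s$ and $P$ ignore the second. With the notation of Section~\ref{section=Splitting}, we have $L\in\cF_q(\cM)$.

For $g\in G$ and $x\in Y_m$, write $gx$ for $g_mx$. If $f\colon Y\to[0,\infty)$ is a bounded function, then the averages of $f(gx)$ and $f(x)$ over $F_m$ differ by at most $(\sup f)/m$. Hence
\begin{equation}\label{eq=Invariance}
\E[x\mapsto f(gx)]=\E[f].
\end{equation}

\smallskip
\noindent\textit{The action.} For a bounded map $b\colon Y\to M$ and $g\in G$, define
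\begin{equation}\label{eq=Action}
(b\cdot g)(x)=P_{x,gx}\,b(gx).
\end{equation}
Since $P_{x,gx}$ is an isometry, and by \eqref{T2}, we have for all $x\in Y_m$
\begin{gather}
d_M\bigl((b\cdot g)(x),(b'\cdot g)(x)\bigr)=d_M\bigl(b(gx),b'(gx)\bigr),\label{eq=Pointwise}\\
\rho(|g_m|)\leq d_M\bigl(s(x),(s\cdot g)(x)\bigr)\leq\omega(|g_m|).\label{eq=Control}
\end{gather}
Taking $b'=s$ gives $\sup d_M(b\cdot g,s)\leq\sup d_M(b,s)+\omega(|g|)$, so $b\cdot g$ is bounded. By \eqref{eq=Invariance} and \eqref{eq=Pointwise}, $D(b\cdot g,b'\cdot g)=D(b,b')$. The identity of $G$ acts trivially. Finally, \eqref{T1} and \eqref{eq=Eventually} show that for all large $m$ and all $x\in Y_m$,
\[
\bigl((b\cdot g)\cdot h\bigr)(x)=P_{x,hx}P_{hx,ghx}\,b(ghx)=\bigl(b\cdot(gh)\bigr)(x).
\]
Thus \eqref{eq=Action} defines an action of $G$ on $B$ by isometries. By Lemma~\ref{lemma=Splitting}, it extends to $L$. Averaging the $q$-th power of \eqref{eq=Control} and using \eqref{eq=Eventually}, we get
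\[
\rho(|g|)\leq D(s,s\cdot g)\leq\omega(|g|).
\]
Therefore $(\rho,\omega)\in\CP^{\sharp}_{\cF_q(\cM)}(\bG)$.
\end{proof}

\begin{remark}
For finite groups one may take $\Phi_m=G_m$. Then \eqref{eq=Invariance} holds for every $f$, formula \eqref{eq=Action} defines an action on all of $L$, and Lemma~\ref{lemma=Splitting} is not needed. For infinite groups the restriction to bounded maps matters, because a positive distance in $L$ can be carried entirely by the boundaries of the F{\o}lner sets. For instance, take an interval in $\mathbb{Z}$ and trivial transition maps. The truncated shift of \cite[Subsection~6.2]{MimuraSako} is then $(z_1,\ldots,z_n)\mapsto(z_2,\ldots,z_n,z_n)$. It forgets $z_1$, so it is not an isometry, contrary to \cite[Lemma~6.2(1)]{MimuraSako}. The proof above avoids this difficulty by letting $G$ act trivially on the singular factor $S$.
\end{remark}

\section{From actions of the limit groups to fibred coarse embeddings}\label{section=ii}

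\begin{proof}[Proof of $(ii)$ of Theorem~$\ref{mtheorem=Main}$]
Let $(\rho,\omega)\in\bigcap_{\bG\in K}\CP^{\sharp}_{\cM}(\bG)$. Let $\bH_m$ be a point of the non-empty compact set $K$ nearest to $\bG_m$. Every subsequence of $(\bG_m)_m$ has a further subsequence converging to a point of $K$, so the distance from $\bG_m$ to $\bH_m$ tends to $0$. Choose integers $R_m\to\infty$ such that $\bG_m$ and $\bH_m$ are $3R_m$-close. Let $\beta_m$ be the bijection from the $R_m$-ball of $G_m$ to that of $H_m$, as in \eqref{eq=beta}.

Each $H_m$ acts on some $M_m\in\cM$ with a point $o_m$ that satisfies \eqref{eq=Orbit}. Let $M\in\ell_q(\cM)$ be the $\ell_q$-product of the spaces $(M_m,o_m)$, let $o=(o_m)_m$, and let $H_m$ act on $M$ through the $m$-th coordinate. If $(\bG_m)_m$ converges, then all $\bH_m$ are equal, and we take $(M,o)=(M_1,o_1)$ instead, so that $M\in\cM$. In both cases, every $H_m$ acts on $M$ by isometries and satisfies \eqref{eq=Orbit} at $o$.

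For $x,y\in G_m$ with $d(x,y)\leq R_m$, define
\[
s(x)=o,\qquad P_{x,y}(p)=p\cdot\beta_m(yx^{-1})\quad(p\in M).
\]
If $x,y,z$ have mutual distances at most $R_m$, then $\beta_m(zy^{-1})\beta_m(yx^{-1})=\beta_m(zx^{-1})$, which gives \eqref{T1}. Since $|\beta_m(yx^{-1})|=d(x,y)$, condition \eqref{eq=Orbit} gives \eqref{T2}. By Lemma~\ref{lemma=Transport}, $X$ has a $(\rho,\omega)$-fibred coarse embedding into $M$.
\end{proof}

\begin{remark}
For real or complex Banach spaces, one may require all isometries to be affine, and both constructions respect this requirement. For $(ii)$ this is clear from the formula for $P_{x,y}$. For $(i)$, the sets $B$ and $S$ are affine subspaces of $L$, the action \eqref{eq=Action} is affine, and $b*u=b+u-s$ in $L$. Hence the extended action is affine.
\end{remark}

\begin{thebibliography}{CWW13}

\bibitem[AF19]{AlekseevFinnSell}
V.~Alekseev and M.~Finn-Sell, \emph{Sofic boundaries of groups and coarse geometry of sofic approximations}, Groups Geom. Dyn. \textbf{13} (2019); arXiv:1608.02242.

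\bibitem[Arn16]{Arnt}
S.~Arnt, \emph{Fibred coarse embeddability of box spaces and proper isometric affine actions on $L^p$ spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016); arXiv:1508.05033.

\bibitem[BH99]{BridsonHaefliger}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, Berlin, 1999.

\bibitem[CWW13]{ChenWangWang}
X.~Chen, Q.~Wang and X.~Wang, \emph{Characterization of the Haagerup property by fibred coarse embedding into Hilbert space}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1091--1099.

\bibitem[CWY13]{ChenWangYu}
X.~Chen, Q.~Wang and G.~Yu, \emph{The maximal coarse Baum--Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space}, Adv. Math. \textbf{249} (2013), 88--130.

\bibitem[CTV07]{deCornulierTesseraValette}
Y.~de~Cornulier, R.~Tessera and A.~Valette, \emph{Isometric group actions on Hilbert spaces: growth of cocycles}, Geom. Funct. Anal. \textbf{17} (2007), 770--792.

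\bibitem[Fin14]{FinnSell}
M.~Finn-Sell, \emph{Fibred coarse embeddings, a-T-menability and the coarse analogue of the Novikov conjecture}, J. Funct. Anal. \textbf{267} (2014), 3758--3782.

\bibitem[KP62]{KadecPelczynski}
M.~I. Kadec and A.~Pe{\l}czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962), 161--176.

\bibitem[LW16]{LiWang}
G.~Li and X.~Wang, \emph{Fibred cofinitely-coarse embeddability of box families and proper isometric affine actions on uniformly convex Banach spaces}, arXiv:1610.07351.

\bibitem[MS19]{MimuraSako}
M.~Mimura and H.~Sako, \emph{Group approximation in Cayley topology and coarse geometry, Part II: Fibred coarse embeddings}, Anal. Geom. Metr. Spaces \textbf{7} (2019), 62--108; arXiv:1804.10614.

\bibitem[NP11]{NaorPeres}
A.~Naor and Y.~Peres, \emph{$L_p$ compression, traveling salesmen, and stable walks}, Duke Math. J. \textbf{157} (2011), 53--108.

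\bibitem[Orz16]{Orzechowski}
K.~Orzechowski, \emph{Characterization of the Haagerup property for residually amenable groups}, arXiv:1605.04830.

\bibitem[Wei89]{Weis}
L.~W. Weis, \emph{Banach lattices with the subsequence splitting property}, Proc. Amer. Math. Soc. \textbf{105} (1989), 87--96.

\end{thebibliography}

\end{document}
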